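\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\atri}{\alpha_{\mathrm{tri}}}
\newcommand{\aquad}{\alpha_{\mathrm{quad}}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Merge}{\mathrm{Merge}}
\newcommand{\Split}{\mathrm{Split}}

\title{Optimal Dimension-Relaxation Tradeoffs in Ordinal Embeddings\\ for Triplets \& Quadruplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
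\thispagestyle{empty}

\begin{abstract}
An embedding has \textit{ordinal relaxation} $\alpha$ if it keeps the order of any two distances that differ by a factor of more than $\alpha$. Every $n$-point metric has a Euclidean embedding with relaxation $O(\log n)$ in $O(\log n)$ dimensions, by Bourgain's theorem, and one with relaxation $1$ in $n-1$ dimensions. What do the dimensions in between buy? We answer this up to constant factors. The answer depends on whether we compare distances from a common anchor (\textit{triplets}) or arbitrary pairs of distances (\textit{quadruplets}).

We prove:
\begin{itemize}
\item \textbf{Triplets Beat Bourgain's Bound:} For all $\log n\le d\le n$, the worst-case triplet relaxation in $\R^d$ is $\Theta\big(\frac{\log n}{\log(2+d/\log n)}\big)$. In particular, every metric has constant triplet relaxation in $n^{0.01}$ dimensions.
\item \textbf{Quadruplets Do Not, Even in Almost Full Dimension:} For all $\log n\le d\le n-n^{3/4}$, the worst-case quadruplet relaxation in $\R^d$ is $\Theta(\log n)$. So $0.99n$ dimensions are, up to a constant factor, no better than $\log n$.
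\item \textbf{The Cost of Mixed Comparisons for Top-$k$-NNs:} Ordering the $k$ nearest neighbors of every item with constant relaxation takes $O(k^{0.01}\log n)$ dimensions. If distances from different items must also be compared, $(1-o(1))k$ dimensions can be necessary.
\end{itemize}
In these ranges of $d$, this closes the gaps left by Alon, B\u{a}doiu, Demaine, Farach-Colton, Hajiaghayi and Sidiropoulos for quadruplets and by Chatziafratis and Indyk for triplets. In both settings the previous bounds were $\Omega\big(\frac{\log n}{\log d+\log\log n}\big)$ and $O(\log n)$.
\end{abstract}

\newpage
\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}\label{sec:intro}

In search, ranking and recommendation, vector representations are used mostly through comparisons: we ask which of two distances is smaller, and then discard both numbers. It is therefore natural to require only that an embedding get such comparisons right. Two facts frame the problem of doing so in few dimensions:
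\begin{itemize}
\item Getting \textit{every} comparison right is expensive. For $n$ items, $n-1$ Euclidean dimensions suffice and about $n/2$ can be necessary~\citep{bilu}. The lower bound persists if we only compare distances that share an endpoint~\citep{CI}.
\item Getting the \textit{lopsided} comparisons right is cheap. The theorems of \citet{bourgain} and \citet{JL} give $O(\log n)$ dimensions, provided that we may misorder two distances whose ratio is $O(\log n)$.
\end{itemize}

\paragraph{Computational Task.} If lengths have to be preserved, then the factor $\log n$ cannot be improved in any number of dimensions~\citep{LLR}. If only the order matters, then the factor falls all the way to $1$ by dimension $n-1$. We want to know where and how it falls:

\begin{center}
\textit{Given $d$ Euclidean dimensions, how far apart must two distances be\\ before we can guarantee to preserve their order?}
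\end{center}

\paragraph{Our Contribution.} We determine this tradeoff up to constant factors for the two standard kinds of comparisons. For triplets (Sec.~\ref{sec:triplets}), a new embedding improves steadily with the dimension, and expanders show that it is optimal. For quadruplets (Sec.~\ref{sec:quad}), no asymptotic improvement is possible until the dimension is $n-o(n)$. The same contrast appears for top-$k$ nearest neighbors (Sec.~\ref{sec:topk}).

\subsection{Related Work}

Order-preserving embeddings go back to non-metric multidimensional scaling~\citep{shepard,kruskal}. The approximate version that we study was introduced by \citet{alon08} for quadruplets, and was taken up for triplets by \citet{CI}, whose paper is our starting point.

\begin{definition}[Quadruplet and Triplet Relaxation]\label{def:relax}
Let $(X,\delta)$ be a finite metric space and let $\alpha\ge1$. A map $\phi:X\to\R^d$ has \emph{quadruplet relaxation} $\alpha$ if for all $x,y,x',z\in X$,
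\[
\alpha\,\delta(x,y)<\delta(x',z)\implies \norm{\phi(x)-\phi(y)}<\norm{\phi(x')-\phi(z)} .
\]
It has \emph{triplet relaxation} $\alpha$ if this holds whenever $x'=x$. We write $\aquad(n,d)$, respectively $\atri(n,d)$, for the infimum of those $\alpha$ for which every $n$-point metric has such a map into Euclidean $\R^d$.
\end{definition}

Quadruplet relaxation is what \citet{alon08} simply call relaxation. Clearly $\atri\le\aquad$, and an embedding of distortion $\alpha$ has quadruplet relaxation $\alpha$. To our knowledge, the best bounds for $\log n\le d\le n-n^{3/4}$ were
\begin{equation}\label{eq:old}
\Omega\Big(\frac{\log n}{\log d+\log\log n}\Big)\ \le\ \atri(n,d)\ \le\ \aquad(n,d)\ \le\ O(\log n).
\end{equation}
The lower bound is due to \citet{alon08} for quadruplets and to \citet{CI} for triplets. Both proofs compare the number of subgraphs of a dense high-girth graph with the number of sign patterns of a family of polynomials. The upper bound is Bourgain's. The two sides of~\eqref{eq:old} differ by a factor of $\log\log n$ at $d=\log n$, and by a factor of $\log n$ at $d=n^{0.01}$. Better bounds and approximation algorithms are known for special metrics, such as trees and ultrametrics~\citep{alon08,badoiu}.

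\subsection{Motivating Questions}

The gap in~\eqref{eq:old} leaves the following unanswered.
\begin{itemize}
\item \textbf{Q1} (Logarithmic Dimension): In $O(\log n)$ dimensions, is preserving the order any easier than preserving lengths? That is, is the truth $\log n$, or $\log n/\log\log n$, or in between?
\item \textbf{Q2} (Dimension Reduction): Does constant relaxation allow us to use $n^{0.01}$ dimensions, or at least $0.99n$?
\item \textbf{Q3} (Mixed Comparisons): Are quadruplets harder than triplets? \citet{CI} ask a version of this for top-$k$ nearest neighbors, where their lower bounds for exact embeddings with and without mixed comparisons are nearly equal.
\end{itemize}

\subsection{Our Results}

\begin{theorem}[Main Theorem]\label{th:main}
For all large enough $n$, with absolute implied constants,
\begin{align*}
\atri(n,d)&=\Theta\Big(\frac{\log n}{\log(2+d/\log n)}\Big) &&\text{for all }\ \log n\le d\le n,\\[2pt]
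\aquad(n,d)&=\Theta(\log n) &&\text{for all }\ \log n\le d\le n-n^{3/4}.
\end{align*}
\end{theorem}

Three of the four bounds are new; the upper bound for quadruplets is Bourgain's. Table~\ref{tab} lists some special cases. The answers to the questions above are as follows.
\begin{itemize}
\item (R1) In $O(\log n)$ dimensions, order is as hard as length. Expanders need relaxation $\Omega(\log n)$, even for triplets (Theorem~\ref{th:tri-lower}).
\item (R2) For triplets, $O(n^{\epsilon}\log n)$ dimensions suffice for relaxation $O(1/\epsilon)$, for every $\epsilon\in(0,1]$ and with no dependence on the aspect ratio of the metric (Theorem~\ref{th:tri-upper}). For quadruplets, there is an explicit metric for which relaxation $o(\log n)$ requires more than $n-n^{3/4}$ dimensions (Theorem~\ref{th:quad}).
\item (R3) Quadruplets are much harder. For a suitable relaxation of order $\log n/\log\log n$, triplets need at most $\log^2n$ dimensions while quadruplets need $n-o(n)$. A similar separation holds for top-$k$ nearest neighbors (Theorem~\ref{th:topk}).
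\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
Dimension $d$ & Previous bounds (both settings) & Triplets & Quadruplets\\ \hline
$\log n$ & $\Omega\big(\frac{\log n}{\log\log n}\big)$, \ $O(\log n)$ & $\Theta(\log n)$ & $\Theta(\log n)$\\
$\log^2 n$ & $\Omega\big(\frac{\log n}{\log\log n}\big)$, \ $O(\log n)$ & $\Theta\big(\frac{\log n}{\log\log n}\big)$ & $\Theta(\log n)$\\
$n^{\epsilon}$ & $\Omega(1/\epsilon)$, \ $O(\log n)$ & $\Theta(1/\epsilon)$ & $\Theta(\log n)$\\
$0.99\,n$ & $\Omega(1)$, \ $O(\log n)$ & $\Theta(1)$ & $\Theta(\log n)$
\end{tabular}
\caption{Worst-case relaxation of $n$-point metrics in $\R^d$, for fixed $\epsilon\in(0,1)$ and large $n$.}\label{tab}
\end{table}

These results are asymptotic. The constants are large and we have not optimized them.

\subsection{Our Techniques}

None of our proofs counts sign patterns.

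For the triplet upper bound, we label the points at random so that, from the viewpoint of any anchor $x$, a much farther point is more likely to get a different label, by a factor of at least $1+\frac13n^{-2\theta}$. Here $\theta$ is a parameter, and ``much farther'' means by a factor of order $1/\theta$. The probabilities of getting different labels are squared Euclidean distances, and this margin survives a random projection to $O(n^{4\theta}\log n)$ dimensions. At a single scale, the partitions of \citet{CKR}, as analyzed by \citet{MN}, already give a polynomially small advantage to the closer point. The difficulty is to combine the scales, since a larger scale may favor the farther point by much more than that. We go through the scales from the top down, and let each point stop at a scale with a probability that \textit{decreases} with the number of points around it. Large scales see larger balls, so they are damped by enough to protect the smaller ones. The use of local volumes to combine scales has a precedent in \citet{FRT} and in measured descent~\citep{KLMN}.

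For the triplet lower bound we use expanders, as \citet{LLR} do for distortion. Their argument shows that typical pairs are mapped only slightly farther apart than close pairs, and this by itself inverts no comparison. We show that if the comparisons are indeed preserved, then many points, viewed from a geometric median, point in pairwise almost orthogonal or obtuse directions. A packing bound then forces the dimension to be large. Expansion was combined with a packing argument by \citet{AT}, who showed that random regular graphs are not geometric graphs in low-dimensional normed spaces.

For quadruplets, we exploit the fact that comparisons tie together distant parts of the space. There is a single monotone function $\psi$ that approximately converts old distances into new ones. We build a gadget in which, under \textit{any} Euclidean embedding, certain ``long'' pairs are on average no farther apart than certain ``short'' pairs, with no loss in the constant. Inequalities of this kind go back to \citet{enflo}. Our gadget is a product of expanders of geometrically increasing diameters, which makes the long pairs as long as $\Omega(\log n)$. It forces the increments of $\psi$ to shrink from one scale to the next. Copies of the gadget at $O(\log n)$ consecutive scales use only $o(n)$ points, and they make $\psi$ constant up to a polynomially small error. The remaining points form an equilateral set, which must then be mapped to an almost regular simplex. A standard rank bound~\citep{alon03} finishes the proof.

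\subsection{Further Motivation and Related Work}

The closest precedent for our upper bound is the approximate ranking data structure of \citet{MN}. It uses $O(n^{1+\epsilon}/\epsilon)$ space and lists the points in order of distance from any anchor, up to a factor $O(1/\epsilon)$. Different anchors consult different trees there. Theorem~\ref{th:tri-upper} shows that one Euclidean configuration can serve all anchors, with a tradeoff of the same form. If the target norm is $\ell_\infty$, such a tradeoff holds even for distortion~\citep{matousek}, so Theorem~\ref{th:quad} does not extend to all norms.

Recent work on contrastive embeddings studies other measures of accuracy. \citet{avdiukhin} bound the dimension needed to satisfy a given list of comparisons, or a nearest-neighbor structure, exactly. \citet{collapse} show that for some lists of comparisons, a constant-factor shortfall in dimension forces nearly half of them to be violated. \citet{alon24} and \citet{margin} determine the sample complexity of learning from comparisons. These results concern how many comparisons can be satisfied or learned, whereas relaxation measures how severe the worst violation is.

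\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $\norm{\cdot}$ is the Euclidean norm. We write $[N]=\{1,\dots,N\}$ and $B(x,r)=\{y\in X:\delta(x,y)\le r\}$. The \textit{far union} of several finite metric spaces is their disjoint union, with all distances between different parts set to one common value that exceeds all the diameters. We use the following known results.

\begin{fact}[\citealp{JL}]\label{fact:JL}
For $\epsilon\in(0,\frac12]$, any $n\ge2$ points of a Hilbert space can be mapped into $\R^d$, with $d=O(\epsilon^{-2}\log n)$, so that every squared distance is multiplied by a factor in $[1-\epsilon,1+\epsilon]$.
\end{fact}

\begin{fact}[\citealp{bourgain}]\label{fact:bourgain}
For every $d\ge\log n$, every $n$-point metric embeds into $\R^d$ with distortion $O(\log n)$.\footnote{Bourgain's theorem gives an embedding into Hilbert space. A normalized Gaussian projection to $\R^d$ preserves a given length up to a suitable absolute constant factor, except with probability $2e^{-3d}\le2n^{-3}$, and a union bound applies.}
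\end{fact}

\begin{fact}[{\citealp[Lemma 3.1]{MN}}]\label{fact:CKR}
For every finite metric space $X$ and every $R>0$ there is a random partition $P$ of $X$ into clusters of diameter at most $R$, such that for all $x\in X$ and $0<t\le R/8$, the cluster $P(x)$ containing $x$ satisfies
\[
\Pr[B(x,t)\subseteq P(x)]\ge\Big(\frac{|B(x,R/8)|}{|B(x,R)|}\Big)^{16t/R}.
\]
\end{fact}

\begin{fact}[\citealp{GG}; see \citealp{HLW}]\label{fact:expander}
There is a constant $D$ such that for every perfect square $m$ there is a $D$-regular undirected multigraph $G_m$ on $m$ vertices, with loops allowed, whose random walk matrix has all its eigenvalues on the orthogonal complement of the constant vectors in $[-\frac18,\frac18]$.
\end{fact}

To get the constant $\frac18$, make the walk on the Gabber--Galil graph lazy and take a fixed power. The graph $G_m$ is connected, and we give it the shortest-path metric. A ball of radius $r$ has at most $(D+1)^r$ vertices.

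The last two facts are a packing bound in the style of \citet{rankin} and a version of the rank bound in \citet{alon03}. We prove them in Appendix~\ref{app} in the form we need.

\begin{fact}\label{fact:packing}
Let $0<\epsilon\le\frac18$. A family of unit vectors in $\R^d$ with all pairwise inner products at most $\epsilon$ has at most $\frac{14}{\epsilon}e^{16\epsilon d}$ members.
\end{fact}

\begin{fact}\label{fact:rank}
If $s$ points of $\R^d$ have all their pairwise squared distances in $[1-\eta,1]$, then $d\ge s-1-s^2\eta^2$.
\end{fact}

\section{Preserving Order on Triplets}\label{sec:triplets}

In this section we give the new embedding and then show that it is optimal.

\subsection{Upper Bound for Triplet Relaxation}\label{subsec:upper}

\begin{theorem}\label{th:tri-upper}
There is an absolute constant $C\ge1$ such that for every $\theta\in(0,1]$, every metric space on $n\ge2$ points has a Euclidean embedding with triplet relaxation $4096/\theta$ in at most $Cn^{4\theta}\log n$ dimensions.
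\end{theorem}

The theorem follows from a random labeling. For $z\ne x$, let $\rk(x,z)\in[n]$ be the number of points $u\in X$, including $x$, with $\delta(x,u)<\delta(x,z)$.

\begin{lemma}[Order-Preserving Labels]\label{lem:labels}
For every finite metric space $X$ and every $\theta\in(0,1]$ there is a random map $L$ from $X$ to a countable set such that $p(x,y)=\Pr[L(x)\ne L(y)]$ has the following property. Whenever $\delta(x,z)>\frac{4096}{\theta}\,\delta(x,y)$, we have $p(x,z)>0$ and
\[
p(x,y)\le\Big(1-\tfrac13\,\rk(x,z)^{-2\theta}\Big)\,p(x,z).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:tri-upper}]
Assign orthonormal vectors $e_l$ to the labels $l$, and map $x$ to the random vector $e_{L(x)}/\sqrt2$, viewed as a point of the Hilbert space of square-integrable random vectors. The squared distance between the images of $x$ and $y$ is $p(x,y)$. Let $\gamma=\frac13n^{-2\theta}$ and apply Fact~\ref{fact:JL} with $\epsilon=\gamma/2$. Since $(1+\frac\gamma2)(1-\gamma)<1-\frac\gamma2$, every triplet as in Lemma~\ref{lem:labels} remains strictly in the right order.
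\end{proof}

The rest of this subsection proves Lemma~\ref{lem:labels}.

\medskip
\noindent\textbf{The Labeling.} Let $R_j=32^j$ for integers $j$, and fix $J$ such that $R_J$ is at least the diameter of $X$. Define
\[
w_x(r)=|B(x,r)|^{-\theta},\qquad
a_j(x)=\frac1{R_j}\int_{2R_j}^{3R_j}w_x(r)\,dr,\qquad
s_j(x)=\tfrac12\,a_j(x)\,a_{j-1}(x).
\]
The function $w_x$ is non-increasing, and $\frac12|X|^{-2\theta}\le s_j(x)\le\frac12$. For every $j\le J$, draw a uniform number $U_j\in[0,1]$ and a partition $P_j$ from Fact~\ref{fact:CKR} with $R=R_j$, all independently. Then:
\begin{itemize}
\item A point $x$ is \textit{active} at scale $j$ if $U_j\le s_j(x)$. All points use the same $U_j$.
\item The \textit{level} $\lev(x)$ is the largest $j\le J$ at which $x$ is active. It exists almost surely.
\item The label of $x$ is $L(x)=\big(\lev(x),\,P_{\lev(x)}(x)\big)$.
\end{itemize}
Each of the two factors in $s_j$ has its own role. If balls grow quickly at scale $j$, then $P_j$ is likely to separate even close points. The factor $a_j$, which sees radii above the scale, then makes the scale rarely used. The factor $a_{j-1}$, which sees radii below the scale, pays for the small chance that close points stay together.

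\medskip
\noindent\textbf{What Happens at One Scale.} Fix two distinct points $x,y$, and write
\[
t=\delta(x,y),\qquad w=w_x,\qquad H_j=w(R_j)\,w(4R_j).
\]
Note that $H_j$ is non-increasing in $j$. We first show that the weights vary slowly.

\begin{lemma}\label{lem:smooth}
For every $j$, both $a_j(x)$ and $a_j(y)$ are at least $w(3R_j+t)$. If $t\le R_j$, then both are at most $w(R_j)$, and $|a_j(x)-a_j(y)|\le\frac{t}{R_j}\,w(R_j)$.
\end{lemma}
\begin{proof}
By the triangle inequality, $w_y(r)\ge w(r+t)$ for $r\ge0$, and $w_y(r)\le w(r-t)$ for $r\ge t$. This gives the first two claims. With $R=R_j\ge t$, it also gives
\begin{align*}
R\,\big(a_j(y)-a_j(x)\big)&\le\int_{2R}^{3R}\big(w(r-t)-w(r)\big)\,dr\le\int_{2R-t}^{2R}w(r)\,dr\le t\,w(R),\\
R\,\big(a_j(x)-a_j(y)\big)&\le\int_{2R}^{3R}\big(w(r)-w(r+t)\big)\,dr\le\int_{2R}^{2R+t}w(r)\,dr\le t\,w(R).\qedhere
\end{align*}
\end{proof}

Let $\Merge_j$ be the event that $x$ and $y$ are both active at scale $j$ and $P_j(x)=P_j(y)$. Let $\Split_j$ be the event that at least one of them is active at scale $j$ but $\Merge_j$ fails. Both events depend only on $(U_j,P_j)$. The next lemma shows that the \textit{same} quantity $H_j$ bounds the gain at scale $j$ from below and the loss at scale $j+1$ from above.

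\begin{lemma}\label{lem:scale}
Let $j<J$.
\begin{enumerate}
\item[(a)] If $t\le\theta R_j/32$, then $\Pr[\Merge_j]\ge\frac12H_j$.
\item[(b)] If $t\le R_j$, then $\Pr[\Split_{j+1}]\le\frac{t}{\theta R_j}H_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $3R_j+t\le4R_j$ and $3R_{j-1}+t\le R_j/8$. By Lemma~\ref{lem:smooth}, both points are active with probability
\[
\min\{s_j(x),s_j(y)\}\ge\tfrac12\,w(4R_j)\,w(R_j/8).
\]
Since $16t/R_j\le\theta$, Fact~\ref{fact:CKR} gives $\Pr[P_j(x)=P_j(y)]\ge w(R_j)/w(R_j/8)$. The two events are independent, and the product of the two bounds is $\frac12H_j$.

(b) By Lemma~\ref{lem:smooth} at scales $j$ and $j+1$, the probability that exactly one of the two points is active at scale $j+1$ is
\[
|s_{j+1}(x)-s_{j+1}(y)|\le\frac12\Big(\frac t{R_{j+1}}+\frac t{R_j}\Big)w(R_{j+1})\,w(R_j)\le\frac{33}{64}\cdot\frac t{R_j}\,H_j .
\]
Both are active with probability at most $\frac12w(R_{j+1})w(R_j)$. Note that $R_{j+1}/8=4R_j\ge t$. Fact~\ref{fact:CKR}, together with $1-e^{-v}\le v$ and $\log v\le v$, gives
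\[
\Pr[P_{j+1}(x)\ne P_{j+1}(y)]\le\frac{16t}{R_{j+1}}\log\frac{|B(x,R_{j+1})|}{|B(x,4R_j)|}
=\frac{t}{2\theta R_j}\log\frac{w(4R_j)}{w(R_{j+1})}\le\frac{t}{2\theta R_j}\cdot\frac{w(4R_j)}{w(R_{j+1})}.
\]
So the two points are both active and in different clusters with probability at most $\frac{t}{4\theta R_j}H_j$. The claim follows from $\frac{33}{64}+\frac14<1$ and $\theta\le1$.
\end{proof}

\noindent\textbf{Combining the Scales.}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Suppose that $\delta(x,z)>\frac{4096}\theta\,\delta(x,y)$. Let $j$ be the integer with
\[
4R_j<\delta(x,z)\le128R_j .
\]
Then $j<J$ and $t=\delta(x,y)\le\theta R_j/32$. For $i\le J$ let
\[
Q_i=\Pr[\lev(x)\le i]=\prod_{i<i'\le J}\big(1-s_{i'}(x)\big).
\]
Every factor is at least $\frac12$, so $Q_j>0$ and $Q_i\le2^{i-j}Q_j$ for $j\le i\le J$.

If $\lev(x)\le j$, then the cluster in the label of $x$ has diameter at most $R_j$, so it does not contain $z$. Hence
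\begin{equation}\label{eq:far}
p(x,z)\ge Q_j>0.
\end{equation}

If $y=x$ we are done, so let $y\ne x$. Suppose that $L(x)\ne L(y)$, and let $i=\max\{\lev(x),\lev(y)\}$. If $i>j$, then $\lev(x)\le i$ and $\Split_i$ occurs, because $\Merge_i$ would give the two points the same label. If $i\le j$, then $\lev(x)\le j$ and $\Merge_j$ fails, for the same reason. For each fixed $i$, the event $\lev(x)\le i$ depends only on scales above $i$, so it is independent of $\Split_i$ and $\Merge_i$. Therefore
\[
p(x,y)\le Q_j\big(1-\Pr[\Merge_j]\big)+\sum_{i=j+1}^{J}Q_i\Pr[\Split_i].
\]
For $i>j$, Lemma~\ref{lem:scale}(b) gives $\Pr[\Split_i]\le\frac{t}{\theta R_{i-1}}H_{i-1}\le32^{-(i-j)}H_j$. Together with Lemma~\ref{lem:scale}(a), this yields
\[
p(x,y)\le Q_j\Big(1-\frac{H_j}2+H_j\sum_{l\ge1}\Big(\frac2{32}\Big)^{l}\Big)
=Q_j\Big(1-\frac{H_j}2+\frac{H_j}{15}\Big)\le Q_j\Big(1-\frac{H_j}3\Big).
\]
Finally, $H_j\ge|B(x,4R_j)|^{-2\theta}\ge\rk(x,z)^{-2\theta}$ because $4R_j<\delta(x,z)$. Comparing with~\eqref{eq:far} completes the proof.
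\end{proof}

\subsection{Lower Bound for Triplet Relaxation}\label{subsec:lower}

A single metric is hard for all dimensions at once.

\begin{theorem}\label{th:tri-lower}
There is an absolute constant $c>0$ such that for every large enough $n$ there is an $n$-point metric space with the following property. For every $d\ge1$, if it has an embedding into $\R^d$ with triplet relaxation $\alpha$, then $\alpha\ge c\log n/\log(2+d/\log n)$.
\end{theorem}

\begin{proof}
Let $m=\lfloor\sqrt n\rfloor^2$, and take the far union of $G_m$ with $n-m$ single points. We use only the restriction $\phi:G_m\to\R^d$ of the embedding. Let $\ell$ be the least integer such that $\ell\ge2$ and $8^\ell\ge96d/\log m$, and put $\lambda=8^{-\ell}$. Then
\begin{equation}\label{eq:ell}
\lambda\le\tfrac1{64},\qquad e^{48\lambda d}\le\sqrt m,\qquad \ell=O\big(\log(2+d/\log n)\big).
\end{equation}

Translate $\phi$ so that the origin minimizes the convex function $o\mapsto\sum_x\norm{\phi(x)-o}$, and write $\rho_x=\norm{\phi(x)}$. Zero is a subgradient at the minimum, so there are vectors $u_x$ with
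\[
\norm{u_x}\le1,\qquad \sum_xu_x=0,\qquad u_x=\phi(x)/\rho_x\ \text{ whenever }\rho_x>0 .
\]
Let $r_x=\max\{\norm{\phi(x)-\phi(y)}:\delta(x,y)\le\ell\}$. Call $x$ \textit{wide} if $r_x^2\ge2(1-3\lambda)\rho_x^2$.

\medskip
\noindent\textbf{Many Vertices Are Wide.} Suppose that $\delta(x,y)\le\ell$ and that neither $x$ nor $y$ is wide. Then $\rho_x,\rho_y>0$, and
\[
2\rho_x\rho_y\big(1-\langle u_x,u_y\rangle\big)\le\norm{\phi(x)-\phi(y)}^2\le r_xr_y<2(1-3\lambda)\rho_x\rho_y ,
\]
so $\langle u_x,u_y\rangle>3\lambda$. Now let $x$ be a uniformly random vertex, and let $y$ be the end of an $\ell$-step random walk from $x$. The vectors $u_x$ sum to zero, so Fact~\ref{fact:expander}, applied to each coordinate, gives $\E\langle u_x,u_y\rangle\le\lambda$. If $q$ is the probability that $x$ or $y$ is wide, then
\[
\lambda\ge\E\langle u_x,u_y\rangle\ge3\lambda(1-q)-q\ge3\lambda-2q .
\]
Thus $q\ge\lambda$. Both $x$ and $y$ are uniform, so at least $\lambda m/2$ vertices are wide.

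\medskip
\noindent\textbf{Distant Wide Vertices Form a Packing.} Let $S$ be a maximal set of wide vertices with pairwise distances greater than $\alpha\ell$. The balls of radius $\alpha\ell$ around $S$ cover all wide vertices, so
\begin{equation}\label{eq:Slower}
|S|\ge\frac{\lambda m}{2(D+1)^{\alpha\ell}} .
\end{equation}
For distinct $x,z\in S$, the triplets anchored at $x$ give $\norm{\phi(x)-\phi(z)}>r_x$. In particular, at most one vertex of $S$ is mapped to the origin. Take distinct $x,z\in S$ with $\rho_x\ge\rho_z>0$. Since $x$ is wide,
\[
2\rho_x\rho_z\langle u_x,u_z\rangle=\rho_x^2+\rho_z^2-\norm{\phi(x)-\phi(z)}^2\le\rho_z^2-(1-6\lambda)\rho_x^2\le6\lambda\rho_z^2\le6\lambda\rho_x\rho_z .
\]
So $\langle u_x,u_z\rangle\le3\lambda$. Fact~\ref{fact:packing} with $\epsilon=3\lambda$, and then~\eqref{eq:ell}, give
\begin{equation}\label{eq:Supper}
|S|\le1+\frac{14}{3\lambda}\,e^{48\lambda d}\le\frac{5\sqrt m}\lambda .
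\end{equation}

\medskip
\noindent\textbf{Comparing the Two Bounds.} From \eqref{eq:Slower}, \eqref{eq:Supper} and $\alpha\ge1$ we get
\[
\sqrt m\le10\cdot64^{\ell}(D+1)^{\alpha\ell}\le\big(640(D+1)\big)^{\alpha\ell}.
\]
Hence $\alpha=\Omega(\log n/\ell)$, which by~\eqref{eq:ell} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for triplets]
The lower bound is Theorem~\ref{th:tri-lower}. Let $C$ be the constant of Theorem~\ref{th:tri-upper}. For $\log n\le d\le2C\log n$ the claimed upper bound is $O(\log n)$, and Fact~\ref{fact:bourgain} provides it. For $2C\log n<d\le n$, apply Theorem~\ref{th:tri-upper} with
\[
\theta=\frac{\log\big(d/(C\log n)\big)}{4\log n}\in(0,1].
\]
The dimension is at most $d$, and the relaxation is $4096/\theta=O\big(\log n/\log(2+d/\log n)\big)$.
\end{proof}

\section{Preserving Order on Quadruplets}\label{sec:quad}

In this section we prove the following theorem. Together with Fact~\ref{fact:bourgain}, it gives the second half of Theorem~\ref{th:main}.

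\begin{theorem}\label{th:quad}
There is an absolute constant $c>0$ such that for every large enough $n$ there is an $n$-point metric space with the following property. Every embedding of it into $\R^d$ with quadruplet relaxation $\alpha\le c\log n$ has $d>n-n^{3/4}$.
\end{theorem}

\subsection{The Gadget: A Product of Expanders}

Let $h\ge2$ and $N\ge2$ be integers, and let $K=4(D+1)$. For $i\in[h]$, let $(V_i,\delta_i)$ be the expander $G_{m_i}$ on $m_i=K^{2^i}$ vertices. A ball of radius $2^i$ contains at most a $4^{-2^i}\le\frac18$ fraction of $V_i$. Let $(V_0,\delta_0)$ be the set $[N]$ with all distances between distinct points equal to $1$. The gadget is
\[
Z=V_0\times V_1\times\dots\times V_h,\qquad \delta_Z(u,v)=\max_{0\le i\le h}\delta_i(u_i,v_i),\qquad |Z|\le N K^{2^{h+1}} .
\]

\begin{definition}[Short and Long Pairs]
We define two distributions on pairs $(u,v)\in Z\times Z$. In both, $u$ is uniform, the coordinates of $v$ are independent given $u$, and $v_0$ is uniform in $V_0$ regardless of $u$. For $i\in[h]$:
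\begin{itemize}
\item In a \emph{short pair}, $v_i$ is obtained from $u_i$ by one step of the random walk on $V_i$.
\item In a \emph{long pair}, $v_i=u_i$ with probability $\frac18$, and otherwise $v_i$ is uniform in $V_i$.
\end{itemize}
\end{definition}

A short pair always has $\delta_Z(u,v)\le1$. A long pair usually has distance at least $2^h$, and the shortfall has a geometric tail:

\begin{lemma}\label{lem:long}
For a long pair $(u,v)$ there is a random variable $\kappa\in\{0,\dots,h\}$, independent of $(u_0,v_0)$, such that $\Pr[\kappa\ge i]\le4^{-i}$ for all $i\ge0$, and $\delta_Z(u,v)\ge2^{h-\kappa}$ whenever $u_0\ne v_0$.
\end{lemma}
\begin{proof}
Say that coordinate $i\in[h]$ \textit{fails} if $\delta_i(u_i,v_i)<2^i$. Coordinates fail independently, each with probability at most $\frac18+\frac18=\frac14$. Let $\kappa$ be the number of consecutive failures at the start of the list $h,h-1,\dots,1$. If $\kappa<h$, then coordinate $h-\kappa$ does not fail. If $\kappa=h$, then $u_0\neq v_0$ gives $\delta_Z(u,v)\ge1$.
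\end{proof}

Nevertheless, no Euclidean embedding can make the long pairs longer on average.

\begin{lemma}\label{lem:poincare}
For every map $f:Z\to\R^d$,
\[
\E_{\mathrm{long}}\norm{f(u)-f(v)}^2\le\E_{\mathrm{short}}\norm{f(u)-f(v)}^2 .
\]
\end{lemma}
\begin{proof}
By summing over coordinates we may assume $d=1$. Let $A_i$ be the random walk matrix of $V_i$, and let $\Pi_i$ be the $V_i\times V_i$ matrix with all entries $1/|V_i|$. The transition matrices from $u$ to $v$ are
\[
M_{\mathrm{short}}=\Pi_0\otimes\bigotimes_{i=1}^hA_i,\qquad
M_{\mathrm{long}}=\Pi_0\otimes\bigotimes_{i=1}^h\big(\tfrac18I+\tfrac78\Pi_i\big).
\]
Both are symmetric and stochastic, so each side of the inequality equals $\frac2{|Z|}(f^\top f-f^\top Mf)$ for the corresponding matrix $M$. It suffices to show that $M_{\mathrm{long}}-M_{\mathrm{short}}$ is positive semidefinite.

Choose orthonormal eigenbases of $\Pi_0,A_1,\dots,A_h$, each containing a constant vector. The tensor products $b_0\otimes\dots\otimes b_h$ of basis vectors form a common eigenbasis of the two matrices. If $b_0$ is not constant, both eigenvalues are $0$. Otherwise, let $l$ be the number of non-constant vectors among $b_1,\dots,b_h$. The eigenvalue of $M_{\mathrm{long}}$ is exactly $8^{-l}$, and by Fact~\ref{fact:expander} the eigenvalue of $M_{\mathrm{short}}$ has absolute value at most $8^{-l}$.
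\end{proof}

\subsection{Lower Bound in Almost Full Dimension}

\begin{proof}[Proof of Theorem~\ref{th:quad}]
Let $h$ be the largest integer with $K^{2^{h+1}}\le n^{1/20}$. Let $T=\lceil\frac23\log_2n\rceil$ and $N=2^T$. For large $n$ we have $2\le h\le T$ and
\begin{equation}\label{eq:params}
2^{h-1}>\frac{\log n}{160\log K},\qquad 2^{h+1}\le\log n,\qquad T|Z|\le2Tn^{2/3+1/20}=o(n^{3/4}).
\end{equation}
Our space $(X,\delta)$ is the far union of:
\begin{itemize}
\item copies $Z_0,\dots,Z_{T-1}$ of the gadget, where the distances in $Z_t$ are multiplied by $2^t$;
\item a set $Y$ of $n-T|Z|$ points, with all pairwise distances equal to $2^T$.
\end{itemize}
Take $c=1/(160\log K)$, and let $\phi:X\to\R^d$ have quadruplet relaxation $\alpha\le c\log n<2^{h-1}$. For every integer $s$ define
\[
\psi(s)=\max\big\{\norm{\phi(x)-\phi(y)}^2:\ x,y\in X,\ \delta(x,y)\le2^s\big\},
\]
where $x=y$ is allowed. This function is non-negative and non-decreasing. Since $\alpha<2^{h-1}$, a pair at distance at least $2^{s+h-1}$ is mapped farther apart than every pair at distance at most $2^s$. Thus
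\begin{equation}\label{eq:envelope}
\delta(x,y)\ge2^{s+h-1}\implies\norm{\phi(x)-\phi(y)}^2\ge\psi(s).
\end{equation}
Two distinct points of $Y$ are mapped strictly farther apart than two points of $Z_0$ at distance $1$, so $\psi(T)>0$. Rescale $\phi$ so that $\psi(T)=1$, and consider the increments
\[
g_s=\psi(s+1)-\psi(s)\in[0,1]\qquad(s\le T-1).
\]

\begin{lemma}[Flattening]\label{lem:flat}
For every integer $t\le T-1$ we have $g_t\le2^{1-t}$.
\end{lemma}
\begin{proof}
This is trivial for $t<0$. Let $0\le t\le T-1$, and assume the claim for all smaller indices. We apply Lemma~\ref{lem:poincare} to the restriction of $\phi$ to $Z_t$.

A short pair in $Z_t$ has distance at most $2^t$, so its image has squared length at most $\psi(t)$. A long pair with $u_0\ne v_0$ has distance at least $2^{t+h-\kappa}$ by Lemma~\ref{lem:long}, so by~\eqref{eq:envelope} its image has squared length at least $\psi(t+1-\kappa)$. The event $u_0\ne v_0$ has probability $1-\frac1N$ and is independent of $\kappa$. Hence
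\[
\Big(1-\frac1N\Big)\,\E\,\psi(t+1-\kappa)\le\psi(t).
\]
Since $\psi(t+1-\kappa)\le\psi(T)=1$ and $N\ge2^t$, it follows that $\E\,\psi(t+1-\kappa)\le\psi(t)+2^{-t}$. On the other hand, $\psi(t+1-\kappa)=\psi(t+1)-\sum_{i=1}^{\kappa}g_{t+1-i}$, so
\[
\E\,\psi(t+1-\kappa)=\psi(t+1)-\sum_{i\ge1}\Pr[\kappa\ge i]\,g_{t+1-i}\ge\psi(t+1)-\sum_{i\ge1}4^{-i}g_{t+1-i}.
\]
Combining the two bounds gives $g_t\le2^{-t}+\sum_{i\ge1}4^{-i}g_{t+1-i}$. We move the term $i=1$ to the left and use the induction hypothesis on the others:
\[
\tfrac34\,g_t\le2^{-t}+\sum_{i\ge2}4^{-i}\,2^{i-t}=\tfrac32\cdot2^{-t}.\qedhere
\]
\end{proof}

We now turn to $Y$. Its pairs have distance $2^T$, so their images have squared length at most $\psi(T)=1$. By~\eqref{eq:envelope} and Lemma~\ref{lem:flat}, they have squared length at least
\[
\psi(T-h+1)=1-\sum_{s=T-h+1}^{T-1}g_s\ge1-\eta,\qquad\text{where }\ \eta=2^{h+1-T}\le n^{-2/3}\log n .
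\]
Fact~\ref{fact:rank} and~\eqref{eq:params} give
\[
d\ge|Y|-1-|Y|^2\eta^2\ge n-T|Z|-1-n^{2/3}\log^2n=n-o(n^{3/4}),
\]
which exceeds $n-n^{3/4}$ for large $n$.
\end{proof}

\begin{remark}
Each part of $X$ is easy on its own: the gadgets have only $o(n)$ points in total, and any injective map of $Y$ into the line has relaxation $1$. The hardness comes from~\eqref{eq:envelope}, which compares distances inside different parts. Triplets cannot make such comparisons, in keeping with Theorem~\ref{th:tri-upper}.
\end{remark}

\section{Top-$k$-NNs Ordinal Embeddings with Relaxation}\label{sec:topk}

For $1\le k\le n-1$, let $\mathrm{NN}(x)$ be a set of $k$ nearest neighbors of $x$ in $X\setminus\{x\}$, with ties broken arbitrarily. We add relaxation to the notion studied by \citet{CI}. A \textit{top-$k$-NNs embedding with relaxation $\alpha$} is a map that satisfies the implication in Definition~\ref{def:relax} whenever $y\in\mathrm{NN}(x)$ and $z\in\mathrm{NN}(x')$. In the version \textit{without mixed comparisons}, this is required only for $x'=x$.

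\begin{theorem}\label{th:topk}
Without mixed comparisons, for every $\theta\in(0,1]$, every $n$-point metric has a top-$k$-NNs embedding with relaxation $4096/\theta$ in $O(k^{4\theta}\log n)$ dimensions. With mixed comparisons, for every large enough $k$ and every $n>k$, some $n$-point metric requires more than $k-k^{3/4}$ dimensions for relaxation $c\log k$, where $c>0$ is an absolute constant.
\end{theorem}
\begin{proof}
If $z\in\mathrm{NN}(x)$, then $\rk(x,z)\le k$. So for the first claim we can repeat the proof of Theorem~\ref{th:tri-upper} with $\gamma=\frac13k^{-2\theta}$.

For the second, take the far union of the $k$-point space $X$ from Theorem~\ref{th:quad} with $n-k$ single points. For $x\in X$ we have $X\setminus\{x\}\subseteq\mathrm{NN}(x)$. So the embedding has to respect, with relaxation $c\log k$, all comparisons between nonzero distances in $X$. These are the only comparisons needed in the proof of Theorem~\ref{th:quad}.
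\end{proof}

\section{Conclusion}

We determined, up to constant factors, how the ordinal relaxation of general metrics depends on the Euclidean dimension. For triplets it decreases like $\log n/\log(2+d/\log n)$. For quadruplets it stays at order $\log n$ until the dimension is almost $n$.

Three questions remain. First, we do not determine either quantity for $d=o(\log n)$. Second, quadruplet relaxation falls from order $\log n$ to $1$ within the last $n^{3/4}$ dimensions, and we do not know the shape of this fall. Third, it would be useful to know the smallest constant triplet relaxation that can always be achieved in $n^{1-\Omega(1)}$ dimensions.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:packing}]
Let $u_1,\dots,u_M$ be the vectors, let $\tau=\sqrt{16\epsilon d}$, and let $g$ be a standard Gaussian vector in $\R^d$. Define
\[
I=\big\{i:\ \tau\le\langle u_i,g\rangle\le\tau+1\ \text{ and }\ \norm{g-\langle u_i,g\rangle u_i}^2\le2d\big\}.
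\]
If $I$ is not empty, then $\norm g^2\le(\tau+1)^2+2d\le2\tau^2+2+2d\le8d$. By Cauchy--Schwarz,
\[
16\epsilon d\,|I|^2\le\Big\langle\sum_{i\in I}u_i,\,g\Big\rangle^2\le8d\,\big(|I|+\epsilon|I|^2\big).
\]
So $|I|\le1/\epsilon$ always holds. For a fixed $i$, the two conditions defining $I$ are independent. The first has probability at least $(2\pi)^{-1/2}e^{-(\tau+1)^2/2}\ge(2\pi)^{-1/2}e^{-\tau^2-1}$. The second has probability at least $\frac12$ by Markov's inequality. As $2e\sqrt{2\pi}<14$, we get $\frac{M}{14}e^{-\tau^2}\le\E|I|\le\frac1\epsilon$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rank}]
Let $v_1,\dots,v_s$ be the points. Let $E$ be the symmetric matrix with zero diagonal and $E_{ij}=1-\norm{v_i-v_j}^2\in[0,\eta]$ for $i\ne j$. The space
\[
W=\Big\{b\in\R^s:\ \sum_ib_i=0,\ \sum_ib_iv_i=0\Big\}
\]
has dimension at least $s-1-d$. For $b\in W$,
\[
0=-2\Big\lVert\sum_ib_iv_i\Big\rVert^2=\sum_{i,j}b_ib_j\norm{v_i-v_j}^2=\sum_{i\ne j}b_ib_j(1-E_{ij})=-\norm b^2-b^\top Eb .
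\]
By the Courant--Fischer theorem, $E$ has at least $\dim W$ eigenvalues that are at most $-1$. The squares of its eigenvalues sum to $\sum_{i,j}E_{ij}^2\le s^2\eta^2$. Hence $s-1-d\le s^2\eta^2$.
\end{proof}

\end{document}
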